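# Proper actions of locally compact hyperbolic groups on $L_p$: a proof by medians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cave and Dreesen state that a non-amenable locally compact hyperbolic group $G$ acts properly on a finite sum of copies of $L_p(G)$, with compression $t^{1/p}$, whenever $p$ exceeds the Ahlfors regular conformal dimension of $\partial G$. Their argument tacitly uses unimodularity. We give a short proof for all unimodular groups, using the median of a Lipschitz function at three boundary points. The same proof covers non-unimodular groups when $p$ exceeds the dimension of a visual metric. We also show by example that, without unimodularity, the statement with the conformal dimension is false.

## 1. Introduction

A locally compact group $G$ is *hyperbolic* if it acts continuously, properly and cocompactly by isometries on a proper geodesic hyperbolic space $X$ [CCMT]. It is *non-elementary* if $\partial G=\partial X$ has at least three points. Fix $o\in X$ and put $|g|=d_X(o,go)$. This is comparable to word length, up to an additive constant.

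The *Ahlfors regular conformal dimension* $Q$ is the infimum of the dimensions of Ahlfors regular metrics on $\partial X$ that are quasisymmetric to a visual metric.

As in [CD], we take $p\ge1$, let $\mu$ be a right Haar measure, and let $G$ act on $L_p(G)=L_p(G,\mu)$ by $\rho(g)f(x)=f(xg)$. A *cocycle* is a map $c$ with $c(gh)=c(g)+\rho(g)c(h)$. It defines the affine isometric action $v\mapsto\rho(g)v+c(g)$.

### Previous results

Yu [Y] proved that discrete hyperbolic groups act properly on $\ell_p$ for large $p$. Other proofs are due to Nica [N1, N2] and Alvarez–Lafforgue [AL]. Chatterji, Dahmani, Haettel and Lécureux [CDHL] treat locally compact groups. These proofs do not give the range $p>Q$ in general.

That range was obtained by Cornulier–Tessera–Valette [CTV] for rank one Lie groups and by Bourdon [B] for discrete groups. See [GZ] for a recent account. The main theorem of Cave and Dreesen [CD, Theorems 1.7 and 5.9] is the following statement.

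> **(CD)** Let $G$ be a non-amenable, non-elementary, locally compact hyperbolic group, and let $p>Q$. Then $G$ has a metrically proper affine isometric action on a finite $\ell_p$-sum $L_p(G)^N$, with linear part $\rho^{\oplus N}$ and compression function $\succeq t^{1/p}$. In particular, the equivariant compression satisfies $\alpha_p^*(G)\ge1/p$.

Their proof covers $G$ by *left* translates $\gamma_iV$ and assigns each of them the *right* Haar measure $\mu(V)$. This step requires $G$ to be unimodular.

### What is new

**Theorem A.** *Let $G$ be a non-elementary locally compact hyperbolic group. Let $d$ be a metric on $\partial X$, quasisymmetric to a visual metric, such that for $0<t\le1$ the boundary is covered by $O(t^{-q})$ sets of diameter at most $t$. Assume that $G$ is unimodular or that $d$ is visual. Then for every $p>q$ there are $N$, $C$ and a continuous cocycle $c\colon G\to L_p(G)^N$ with*
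$$\|c(g)\|_p^p\ \ge\ |g|/C-C\qquad(g\in G).$$

**Corollary.** *The conclusion of (CD) holds for every $p>Q$ if $G$ is unimodular. It holds for all sufficiently large $p$ if $G$ is not.*

*Proof.* An Ahlfors $q$-regular metric satisfies the covering hypothesis, by counting disjoint balls. A visual metric satisfies it for some $q$, because the sphere of radius $n$ in $X$ is covered by $e^{O(n)}$ unit balls. Finally, $\|c(g)-c(h)\|=\|c(g^{-1}h)\|$, and a continuous cocycle is Lipschitz for the word metric. ∎

The second assertion recovers [CD, Theorem 4.1]. The hypothesis in the first cannot be removed.

**Theorem B.** *For every sufficiently large $p$ there is a non-amenable, non-elementary, locally compact hyperbolic group $G$ with $Q<p$ such that every continuous affine action on $L_p(G)^N$ with linear part $\rho^{\oplus N}$ has a fixed point.*

Thus **(CD) is false as printed**, and the Corollary is its corrected form. It keeps the same range of $p$, the same representation and the same compression. I do not decide whether the weaker inequality $\alpha_p^*(G)\ge 1/p$, which allows other representations, holds for all $p>Q$ when $G$ is not unimodular.

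Section 2 is the entire proof of Theorem A. Each coordinate of the cocycle is
$$c(g)(x)=F(xg)-F(x),\qquad F(x)=\operatorname{median}\big(u(xz_1),u(xz_2),u(xz_3)\big),$$
where $z_1,z_2,z_3$ are distinct boundary points and $u$ is a distance function on the boundary. This gives two simplifications.

* The function $F$ is visibly continuous. We therefore need neither the structure theorem for locally compact hyperbolic groups nor the division into Lie and totally disconnected cases used in [CD].
* We sort group elements by their scale in the metric $d$, rather than by word length. Integrability becomes one geometric series. This replaces the shadow lemmas, the Hausdorff measure estimates, the Hölder comparison of metrics and the greedy covering in [CD]. No result on $\ell_p$-cohomology or hyperbolic fillings is used.

The general scheme is Bourdon's [B]: extend finitely many Lipschitz functions from the boundary, and prove properness along a geodesic. Counting by scale is the idea behind the fillings of Bourdon–Pajot [BP]. Modelling a group by boundary triples is classical (see [Bo]). The choice of points in (4) below is a three-point version of an observation of Garncarek (see [Gl, §2]).

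Section 3 proves Theorem B and plays no part in the proof of Theorem A.

## 2. Proof of Theorem A

Scale $d$ so that $\partial X$ has diameter $1$, and fix distinct $z_1,z_2,z_3\in\partial X$. Write $(\cdot|\cdot)$ for the Gromov product at $o$ on $X\cup\partial X$, where $x\in G$ stands for $xo$. The symbols $\gtrsim$ and $\approx$ allow a uniformly bounded *additive* error.

We use $(x|\alpha)\le|x|$ and the hyperbolic inequality
$$(\alpha|\gamma)\gtrsim\min\{(\alpha|\beta),(\beta|\gamma)\}.\tag{1}$$
We also use
$$(x|x\xi)\approx|x|-(x^{-1}|\xi),\qquad (x\xi|x\eta)\approx|x|+(\xi|\eta)-(x^{-1}|\xi)-(x^{-1}|\eta).\tag{2}$$
These are exact identities for $\xi,\eta\in X$, and they pass to the boundary with bounded error.

Quasisymmetry gives, for every $A$, a constant $B$ such that for boundary points $\xi\ne\eta$ and $\zeta$,
$$\begin{aligned}(\xi|\zeta)\ge(\xi|\eta)-A&\ \Longrightarrow\ d(\xi,\zeta)\le B\,d(\xi,\eta),\\ d(\xi,\zeta)\le A\,d(\xi,\eta)&\ \Longrightarrow\ (\xi|\zeta)\ge(\xi|\eta)-B.\end{aligned}\tag{3}$$

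Let $x\in G$. By (1), at least two of the three numbers $(x^{-1}|z_i)$ are below a fixed constant. Call two corresponding points $xz_i$ by the names $x'$ and $x''$, and put $r(x)=d(x',x'')>0$. These choices serve only for pointwise estimates and need not be measurable. By (2),
$$(x|x')\approx(x|x'')\approx(x'|x'')\approx|x|.\tag{4}$$
Applying (1) to the chains $x,x',y',y$ and $x',x,y,y'$ gives
$$(x|y)\approx\min\{|x|,|y|,(x'|y')\},\tag{5}$$
and the same holds with $y''$ in place of $y'$.

For a $1$-Lipschitz function $u$ on $(\partial X,d)$, define
$$F_u(x)=\operatorname{median}\big(u(xz_1),u(xz_2),u(xz_3)\big),\qquad c_u(g)=\rho(g)F_u-F_u .$$
The function $F_u$ is continuous, and $c_u$ satisfies the cocycle identity. The median of three numbers lies between any two of them, so
$$F_u(x)\text{ lies between }u(x')\text{ and }u(x'').\tag{6}$$

**Step 1: $|c_u(g)|\le C_A\,r$ whenever $|g|\le A$.**

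Put $y=xg$. Then $(x|y)\ge|x|-A$. By (4) and (5), both $(x'|y')$ and $(x'|y'')$ are $\gtrsim(x'|x'')-A$. By (3), $y'$ and $y''$ lie within $B\,r(x)$ of $x'$, where $B$ depends on $A$. Now (6) gives $|F_u(y)-F_u(x)|\le(B+1)\,r(x)$.

**Step 2: $c_u$ is a continuous map into $L_p(G)$.**

Fix $k\ge0$ and cover $\partial X$ by $O(2^{kq})$ sets of diameter at most $2^{-k}$. Suppose that $r(x),r(y)\in(2^{-k-1},2^{-k}]$ and that $x',y'$ lie in the same set of the cover. Then $y'$ and $y''$ lie within $4r(x)$ of $x'$. By (3) and (4),
$$(x'|y')\gtrsim|x|,\qquad (x'|y'')\gtrsim|x|.$$
Hence $|y|\approx(y'|y'')\gtrsim|x|$, and by symmetry $|x|\approx|y|$. Now (5) gives $(x|y)\approx|x|$, so
$$|x^{-1}y|=|x|+|y|-2(x|y)\approx0 .$$

Therefore $\{2^{-k-1}<r\le2^{-k}\}$ lies in a union $E_k$ of $O(2^{kq})$ left translates of a fixed compact set. So $r\le R:=\sum_k2^{-k}\mathbf 1_{E_k}$. With respect to *left* Haar measure,
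$$\|R\|_p\le C\sum_k2^{-k}\,2^{kq/p}<\infty .$$

If $G$ is unimodular, this says $R\in L_p(G)$. If $d$ is visual, then (4) and $|x|=|x^{-1}|$ give $r(x)\le Cr(x^{-1})\le CR(x^{-1})$, and $x\mapsto R(x^{-1})$ belongs to $L_p(G)$. In both cases $r$ is dominated by a function in $L_p(G)$.

By Step 1, $c_u(g)\in L_p(G)$ for every $g$. As $g\to1$, the functions $c_u(g)$ tend to $0$ uniformly on compact sets and have a common majorant in $L_p(G)$. Thus $\|c_u(g)\|_p\to0$, and the cocycle identity gives continuity everywhere.

**Step 3: growth.**

Choose $D$ so that every point of $X$ is within $D$ of $Go$. There are $\varepsilon,L>0$ such that
$$|x|,|y|\ge L,\ \ (x|y)\le D+1\quad\Longrightarrow\quad d(x',y')\ge5\varepsilon,\ \ r(x),r(y)\le\varepsilon.\tag{7}$$
Indeed, by compactness, $d(\xi,\eta)\to0$ if and only if $(\xi|\eta)\to\infty$. For large $L$, (5) bounds $(x'|y')$ independently of $L$, which gives $\varepsilon$. Then enlarge $L$ and use (4).

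Let $\omega_1,\dots,\omega_N$ be an $\varepsilon$-net in $\partial X$. Put $u_j=d(\cdot,\omega_j)$ and $c=(c_{u_1},\dots,c_{u_N})$. For $x,y$ as in (7), choose $j$ with $d(x',\omega_j)\le\varepsilon$. By (6),
$$F_{u_j}(x)\le2\varepsilon,\qquad F_{u_j}(y)\ge3\varepsilon.\tag{8}$$

Given $g$, mark points $o_i$ along a geodesic $[o,go]$ at spacing $2D+3$. Choose $h_i\in G$ with $d_X(h_io,o_i)\le D$, and let $U=\{x:|x|\le1\}$. If $x\in Uh_i^{-1}$, then $x^{-1}o$ is within $D+1$ of $o_i$. It follows that:

* the sets $Uh_i^{-1}$, each of measure $\mu(U)>0$, are disjoint;
* $(x|xg)=(o|go)_{x^{-1}o}\le D+1$;
* $|x|,|xg|\ge L$, except for boundedly many $i$ near the two ends.

Integrating (8), with $y=xg$, over these sets gives
$$\|c(g)\|_p^p\ge\varepsilon^p\mu(U)\Big(\frac{|g|}{2D+3}-C\Big).$$
This proves Theorem A. ∎

## 3. Unimodularity cannot be dropped

We construct a complex $X$ of right-angled hexagons and a group $G$ acting on it. The conformal dimension is detected by functions with finite $p$-energy on $X$. Cocycles in $L_p(G)$ correspond instead to finite energy *weighted by the measures of stabilizers*. We make these two conditions behave differently. The use of trees of polygons is inspired by Bourdon and Kleiner [BK].

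### 3.1. The construction

Take two types of oriented regular right-angled hyperbolic hexagon. Alternate sides are labelled $a_1,a_2,a_3$ in the first type and $b_1,b_2,b_3$ in the second, in cyclic order. The other sides are *blank*. Divide the labels into the *classes*
$$\{a_1,b_1\},\quad\{a_2,b_2\},\quad\{a_3\},\quad\{b_3\}.$$
We use the following data.

| $s$ | $a_1$ | $a_2$ | $a_3$ | $b_1$ | $b_2$ | $b_3$ |
|---|---|---|---|---|---|---|
| $\ell(s)$ | 2 | 4 | 3 | 2 | 4 | 5 |
| $n(s)$ | 7/2 | 5/4 | 2 | 9/2 | 7/4 | 6/5 |
| $\sigma(s)$ | $b_1$ | $a_2$ | $a_3$ | $b_1$ | $a_2$ | $b_3$ |
| $\kappa(s)$ | 31 | 64 | 48 | 24 | 47 | 60 |
| $K(s)$ | 107.75 | 79.75 | 95.75 | 107.75 | 79.75 | 71.75 |
| $n(s)\kappa(s)$ | 108.5 | 80 | 96 | 108 | 82.25 | 72 |

The function $\ell$ is constant on classes, and $n(s)\ell(s)$ is the sum of $\ell$ over the other two labels of the same hexagon. The label $\sigma(s)$ is in the class of $s$. With $\kappa=1/4$ on blank sides, $K(s)$ is the sum of $\kappa$ over the five other sides of the hexagon carrying $\sigma(s)$.

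Put $m(s)=\lfloor n(s)^{p-1}/3\rfloor$. Then
$$\sum_{s\in\mathcal C}m(s)\,n(s)^{1-p}\le\tfrac23\quad\text{for each class }\mathcal C.\tag{9}$$
Since $n(s)>1$ and $K(s)<n(s)\kappa(s)$, for all large $p$ we also have $m(s)\ge3$ and
$$m(s)-1\ge\big(K(s)/\kappa(s)\big)^{p-1}.\tag{10}$$
Fix such a $p$ and an integer $M\ge2\cdot768^{p-1}+1$.

**Sheets.** Glue hexagons along labelled sides, respecting the directions of the sides, in the pattern of a tree. Do this so that each labelled edge has a class and, for each $s$ in that class, is the side $s$ of exactly $m(s)$ hexagons. Call the result $Y_0$.

Each vertex of $Y_0$ lies on exactly one labelled edge. A reduced path of blank edges moves through the tree pattern without backtracking. So the blank edges form disjoint trees, the *blank trees*, which partition the vertices. A blank tree meets a hexagon in one side or not at all.

**The complex.** Let $W$ be the free product of groups $Z_\Phi\cong\mathbb Z/M$, one for each blank tree $\Phi$ of $Y_0$. Define
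$$X=(W\times Y_0)/\!\sim,\qquad(g,y)\sim(gh,y)\ \text{ for }y\in\Phi,\ h\in Z_\Phi .$$
Thus $X$ consists of copies of $Y_0$, called *sheets*, glued in a tree pattern with $M$ sheets along each blank tree. The edges are oriented so that every hexagon boundary is a directed cycle. For a function $F$ on vertices, write $\delta F(e)=F(e^+)-F(e^-)$.

The complex $X$ is locally finite and simply connected. Its links are complete bipartite graphs, and each edge has the same position, from $1$ to $6$, in all its hexagons. Such a complex is CAT$(-1)$ and is a hyperbolic building [T, GP]. This means in particular that any two hexagons lie in an *apartment*, a convex subcomplex isometric to the tiled plane $\mathbb H^2$. By local finiteness, any two boundary points also lie in the boundary of an apartment. So $\partial X$ is connected.

**The group.** Let $G$ be the locally compact group of label-preserving automorphisms of $X$. A label-preserving isometry between two hexagons extends to $X$, by extending outwards along the two tree patterns. So $G$ is transitive on each type of hexagon. It is therefore hyperbolic and non-elementary. It is non-amenable because it contains $W$ as a discrete subgroup.

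For a cell $\tau$ with stabilizer $G_\tau$, put $w(\tau)=\mu(G_\tau)$. Let a hexagon $P$ have a side $e$ labelled $s$ and a blank side $f$, and let $v$ be an endpoint of $e$. Counting cosets gives
$$w(e)=m(s)\,w(P),\qquad w(f)=M\,w(P),\qquad w(v)=M\,w(e).\tag{11}$$

### 3.2. The conformal dimension is less than $p$

We use the following theorem [BK, Theorem 3.8(1)].

> Let $X$ be a contractible hyperbolic simplicial complex of bounded geometry. Suppose that $X$ is non-degenerate and that $\partial X$ is connected and approximately self-similar. Then $p>Q$ if and only if the points of $\partial X$ are separated by functions $F\colon X^{(0)}\to\mathbb R$ that satisfy $\delta F\in\ell_p$ and extend continuously to $\partial X$.

*Non-degenerate* means that every point is uniformly close to all three sides of some ideal triangle. For our $X$ this follows from cocompactness.

*Approximately self-similar* means that every visual ball $B(\xi,t)$, rescaled by $1/t$, is uniformly bi-Lipschitz to an open subset of $\partial X$. For the visual metric $e^{-(\cdot|\cdot)}$ this follows from (2): apply an element of $G$ that moves the point of $[o,\xi)$ at distance $\log(1/t)$ close to $o$.

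So the theorem applies to our $X$, after subdivision. Fix distinct $\xi,\eta\in\partial X$. We construct a function separating them.

**Choice of a hexagon.** Take an apartment $\Sigma$ containing the geodesic $(\xi,\eta)$. There is a hexagon $P\subset\Sigma$ with disjoint sides $e_0,e_1$ whose outer closed half-planes $H_0,H_1\subset\Sigma$ accumulate at $\xi,\eta$ respectively.

To see this, first suppose that the geodesic avoids vertices. Consider two consecutive hexagons that it crosses, with common side $e$. If it crosses one of them between disjoint sides, we are done. Otherwise it cuts a corner of each. It cannot cross a line twice, so it crosses both lines perpendicular to $e$ at its endpoints, and either hexagon works. The general case follows by taking a limit, choosing $P$ near a fixed point of the geodesic.

**A tree of hexagons.** Call the two sides of $P$ adjacent to $e_0$ *gates*. Along each gate attach all the other hexagons of $X$ containing it. In each new hexagon declare new gates as follows:

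* if it was entered through a labelled side, take its other two labelled sides;
* if it was entered through a blank side, take the opposite side.

Continuing gives an abstract tree of hexagons $T$ with a map to $X$. The gates of each hexagon are disjoint. So each link of $T$ maps isomorphically to an edge or a vertex star in a complete bipartite graph. Hence $T\to X$ is a local isometric embedding, and it embeds $T$ as a convex subcomplex [BH, II.4.14].

**The function.** Define $\theta$ to be $1$ and $-1$ on the two gates of $P$, and $0$ on all edges that are not gates. If a hexagon is entered through a blank side $e$, give its new gate the value $-\theta(e)$. If it is entered through a side $e$ labelled $s$, give each new gate $e'$ the value
$$\theta(e')=-\theta(e)\,\frac{\ell(e')}{n(s)\ell(e)}.$$
Then $\theta$ sums to zero around every hexagon of $X$, so $\theta=\delta F$ for some $F$. In the labelled case,
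$$\sum_{e'}\frac{|\theta(e')|^p}{\ell(e')^{p-1}}=n(s)^{1-p}\,\frac{|\theta(e)|^p}{\ell(e)^{p-1}}.$$
Only the first two gates can be blank. By (9), the sum of $|\theta|^p$ over gates of generation $j$ is therefore $O((2/3)^j)$.

Thus $\theta\in\ell_p$, and $|\theta(e)|$ decays exponentially with the distance from $o$ to $e$. Summing along geodesics of the hyperbolic graph $X^{(1)}$ shows that $|F(v)-F(v')|\to0$ as $(v|v')\to\infty$. So $F$ extends continuously to $\partial X$.

**Separation.** The side $e_i$ is not a gate, so the convex set $T\cap\Sigma$ contains $P$ but not its neighbour across $e_i$. It therefore misses the interior of $H_i$. A gate in $\Sigma$ has both of its adjacent hexagons of $\Sigma$ in $T$, so $H_i$ contains no gate.

Hence $F$ is constant on the vertices of each $H_i$. The two constants differ by $1$, as one sees by walking around $P$. So $F(\xi)\ne F(\eta)$, and $Q<p$.

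### 3.3. Functions of finite weighted energy

Say that $F\colon X^{(0)}\to\mathbb R$ has *finite weighted energy* if $\sum_ew(e)|\delta F(e)|^p<\infty$. Every function in $\ell_p(X^{(0)},w)$ has this property.

**Lemma.** *Every function of finite weighted energy is a constant plus a function in $\ell_p(X^{(0)},w)$.*

*Proof.* Let $F$ have finite weighted energy.

**(a) Blank edges control labelled edges.** For a side $e$ of a hexagon $P$, put
$$E(P,e)=w(P)\,|\delta F(e)|^p\,\kappa^{1-p},$$
where $\kappa$ is the value attached to that side of $P$. These numbers have finite total sum.

Suppose $e$ is labelled $s$ in $P$. By (11), the hexagons $P'\ne P$ that have $e$ as their side $\sigma(s)$ have total weight at least $(m(s)-1)w(P)$. In each of them, Hölder's inequality gives
$$w(P')\,|\delta F(e)|^p\le K(s)^{p-1}\sum_{e'\subset P',\,e'\ne e}E(P',e').$$
Summing over $P'$ and using (10), we get
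$$E(P,e)\le\sum_{P'}\ \sum_{e'\subset P',\,e'\ne e}E(P',e').$$

Iterate this on the labelled sides $e'$. A sheet is a tree of hexagons, so no pair $(P',e')$ recurs, and the remainder tends to zero. Let $\mathcal B(P,e)$ be the set of blank edges lying beyond $e$ in the sheet of $P$. Since $1/4\le\kappa\le64$, we obtain
$$M\,w(P)\,|\delta F(e)|^p\le256^{p-1}\sum_{f\in\mathcal B(P,e)}w(f)|\delta F(f)|^p.\tag{12}$$

**(b) Moving off a blank tree.** For a blank tree $\Phi$, let
$$\mathcal E_\Phi(F)=\sum_{f\subset\Phi}w(f)|\delta F(f)|^p .$$
Given a sheet $Y\supset\Phi$ and a vertex $v\in\Phi$, let $v^Y$ be the other end of the labelled edge of $Y$ at $v$. Put $F^Y(v)=F(v^Y)$. Then
$$\mathcal E_\Phi(F^Y)\le768^{p-1}\sum_{\Phi'\subset Y,\ \Phi'\ne\Phi}\mathcal E_{\Phi'}(F).\tag{13}$$

Indeed, an edge $f\subset\Phi$ lies in one hexagon $P$ of $Y$. Let $e$ be the opposite side and $f_1,f_2$ the other blank sides. Then
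$$|\delta F^Y(f)|^p\le3^{p-1}\big(|\delta F(f_1)|^p+|\delta F(e)|^p+|\delta F(f_2)|^p\big).$$
Multiply by $w(f)=Mw(P)$ and apply (12). By the tree pattern, the sets $\{f_1,f_2\}\cup\mathcal B(P,e)$ are disjoint for different $f$ and contain no edge of $\Phi$. Summing over $f$ gives (13).

**(c) Averaging.** Root the tree pattern of sheets at one sheet. Each blank tree then has one parent sheet and $M-1$ child sheets. For $v\in\Phi$, define
$$SF(v)=\frac1{M-1}\sum_{Y\text{ a child of }\Phi}F(v^Y).$$

Each vertex occurs at most once as a $v^Y$ in these sums, and $w(v^Y)=w(v)$ by (11). By convexity, $S$ has norm at most $(M-1)^{-1/p}<1$ on $\ell_p(X^{(0)},w)$. Likewise, convexity, (13) and the choice of $M$ give
$$\sum_\Phi\mathcal E_\Phi(SF)\le\tfrac12\sum_\Phi\mathcal E_\Phi(F).\tag{14}$$

By (11) and finiteness of the weighted energy, $F-SF\in\ell_p(X^{(0)},w)$. Put
$$\varphi=(I-S)^{-1}(F-SF)\in\ell_p(X^{(0)},w).$$
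Then $F_0=F-\varphi$ has finite weighted energy and satisfies $SF_0=F_0$. By (14) applied to $F_0$, $\delta F_0$ vanishes on blank edges. By (12), it vanishes on labelled edges too. So $F_0$ is constant. ∎

### 3.4. Proof of Theorem B

It remains to find a fixed point. Working one coordinate at a time, we may take $N=1$.

Vertex stabilizers are compact, so they have fixed points. Hence there is a map $\psi\colon X^{(0)}\to L_p(G)$ that is equivariant for the affine action. The function $\delta\psi(e)\in L_p(G)$ is right-invariant under the open subgroup $G_e$, so it is locally constant. Put $\theta(e)=\delta\psi(e)(1)$. Equivariance gives $\delta\psi(e)(x)=\theta(xe)$.

Since $\mu$ is right-invariant, $\mu(xG_e)=\mu(xG_ex^{-1})=w(xe)$. Therefore
$$\sum_{e'\in Ge}w(e')|\theta(e')|^p=\|\delta\psi(e)\|_p^p<\infty .$$
There are finitely many orbits of edges, and $\theta$ sums to zero around every hexagon. So $\theta=\delta F$ for a function $F$ of finite weighted energy. By the Lemma, $\theta=\delta\varphi$ for some $\varphi\in\ell_p(X^{(0)},w)$.

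The same computation shows that $\varphi_v(x)=\varphi(xv)$ belongs to $L_p(G)$ for each vertex $v$. The map $v\mapsto\psi(v)-\varphi_v$ is equivariant for the affine action and takes equal values at the two ends of every edge. It is therefore constant, and its value is a fixed point. ∎
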